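\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}

\centerline{\Large A Short Proof of the Discrete Beckman-Quarles Theorem}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Tyszka proved that every algebraic distance in $\R^n$ $(n>1)$ is forced by
finitely many unit distances. We give a short, self-contained proof by showing
that: (1) finitely many unit distances force any given rational linear relation
between vectors, (2) such relations among the powers of one suitable complex
number of modulus $1$ force the given distance. The main tool in (2) is the
Vandermonde determinant. The same proof gives the version for points
constructible with ruler and compass.

\bigskip
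Beckman and Quarles [1] showed that for $n>1$ the only self-maps of $\R^n$ which
preserve distance $1$ are the isometries. Theorem 1 is the discrete version due
to Tyszka [10]. His proof forces all distances approximately and then invokes
Maehara's theorem [6], [7] that every positive algebraic number is a distance in
a finite rigid unit-distance graph. His later and shorter proof [11] invokes
instead Robinson's theorem [9] that algebraic distances are existentially
definable from the unit distance. In both proofs, the passage to an arbitrary
algebraic number is contained in the quoted theorem. We make this passage
directly, using only basic algebra. No rigidity theory, approximation lemma or
multiplying linkage is needed, nor is the classical theorem.

Section 1 uses known ideas. The derivation of (2) below is the classical one,
arranged as in [10], where the step with $2/n$ is credited to Everling [3].
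Chains of rhombi give additivity in the plane in [12], and bracing a
parallelogram at midpoints is standard for linkages, see [4]. Encoding a
polynomial equation by the multiples of an angle goes back to Kempe [5], and
powers of an algebraic number of modulus $1$ are used to build unit-distance
graphs in [8]. To our knowledge, the new point is the argument of Section 2, in
which an interval isolating the algebraic number does the work of Kempe's angle
multiplier.

\head{Theorem 1} (Tyszka).
{\it Let $n>1$, and let $x,y\in\R^n$ be an algebraic distance apart. Then $x$
and $y$ lie in a finite set $S\subseteq\R^n$ such that $|f(x)-f(y)|=|x-y|$ for
every map $f:S\to\R^n$ that preserves unit distances.}

\medskip\noindent{\it Proof.}
Let $f$ range over all maps $\R^n\to\R^n$. Call a statement about $f$
{\it forced} if there is a finite set $S$ such that the statement holds whenever
$f$ preserves the unit distances between points of $S$. Taking the union of the
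sets, we see that {\it any consequence of finitely many forced statements is
forced}. We use this rule throughout. A map on $S$ can be extended to $\R^n$,
and $x,y$ can be added to $S$, so our task is to force $|f(x)-f(y)|=|x-y|$.

\head{1. Linear relations}
\medskip

Call a distance $e>0$ forced if $|f(a)-f(b)|=e$ is forced for each pair with
$|a-b|=e$. Thus $1$ is forced. Suppose that $e$ and $\ell$ are forced distances
and that $h>0$ satisfies $h^2/4=\ell^2-\frac{n-1}{2n}e^2$. Then, for each pair
with $|a-b|=h$,
\begin{equation}
|f(a)-f(b)|\in\{0,h\}\quad\mbox{is forced.}
\end{equation}
Indeed, in the hyperplane bisecting $ab$ perpendicularly, take a regular simplex
$w_1\ldots w_n$ of edge $e$ centred at $(a+b)/2$. Its squared circumradius is
$\frac{n-1}{2n}e^2$, so $|a-w_i|=|b-w_i|=\ell$. It is therefore forced that the
$f(w_i)$ form a regular simplex of edge $e$ and that $f(a)$ and $f(b)$ are at
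distance $\ell$ from all its vertices. Only two points of $\R^n$ have this
property, and they are $h$ apart.

For $\ell=e$ we get $h=\lambda e$, where $\lambda=\sqrt{2+2/n}>1$. In this case
choose $b'$ with $|a-b'|=\lambda e$ and $|b-b'|=e$. The statements
$|f(b)-f(b')|=e$ and $|f(a)-f(b')|\in\{0,\lambda e\}$ are forced, and they
exclude $f(a)=f(b)$. Hence $\lambda e$ is forced whenever $e$ is. In particular,
$\lambda$ and $\lambda^2=2+2/n$ are forced. So we may also take $\ell=1$ and
$e=\lambda$ in (1), which gives $h=2/n$.

Now let $a\in\R^n$, $|v|=1$ and $c=a+(1+2/n)v$. We have just forced
$|f(c)-f(a-v)|=2+2/n$ and $|f(c)-f(a+v)|\le 2/n$, and hence
$|f(a+v)-f(a-v)|\ge2$. Since $|f(a\pm v)-f(a)|=1$ is forced too, so is
\begin{equation}
f(a-v)+f(a+v)=2f(a).
\end{equation}

\head{Lemma 1.}
{\it Let $a,v_1,\ldots,v_m\in\R^n$ and $r_1,\ldots,r_m\in\Q$, with
$\sum r_iv_i=0$. Then $\sum r_i\,(f(a+v_i)-f(a))=0$ is forced.}

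\medskip\noindent{\it Proof.}
Let $u,v$ be unit vectors and put $D(a)=f(a+u)-f(a)$. Subtracting (2) at $a$
from (2) at $a+u$ forces $D(a-v)+D(a+v)=2D(a)$. The three values of $D$ are
forced to be unit vectors, and two unit vectors whose mean is a unit vector
coincide. This forces $D(a+v)=D(a)$, that is,
\begin{equation}
f(a+u+v)+f(a)=f(a+u)+f(a+v).
\end{equation}
As $n>1$, every vector is a finite sum of unit vectors. Moving $a$ by unit
steps, we find that (3) is forced for unit $u$ and arbitrary $a,v$. By its
symmetry, (3) is then forced for unit $v$ and arbitrary $a,u$. Moving $a$ by
unit steps once more, we force it for each triple $a,u,v$.

Thus, for $g(v)=f(a+v)-f(a)$, each instance of $g(u+v)=g(u)+g(v)$ is forced, and
$g(0)=0$. After we clear denominators and move the negative terms to the other
side, $\sum r_iv_i=0$ equates two finite sums of vectors $v_i$. Finitely many
instances of additivity equate the corresponding sums of the $g(v_i)$.
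\hfill$\Box$

\head{2. Powers on the unit circle}
\medskip

Rational linear relations cannot distinguish an algebraic number from its
conjugates. The next lemma will remove the conjugates that lie off the unit
circle. We give $\C^n$ its usual Hermitian product and norm.

\head{Lemma 2.}
{\it Let $z_1,\ldots,z_s$ be distinct non-zero complex numbers and let
$c_1,\ldots,c_s\in\C^n$. If $|\sum_j c_jz_j^k|=1$ for $k=0,1,\ldots,s^2$, then
$c_j=0$ whenever $|z_j|\ne1$.}

\medskip\noindent{\it Proof.}
Discard the indices with $c_j=0$. Squaring the hypothesis gives
\[
\sum_{i,j}\langle c_i,c_j\rangle\,(z_i\bar z_j)^k-1^k=0
\qquad(k=0,1,\ldots,s^2).
\]
Collect the terms with equal bases. There are at most $s^2+1$ distinct bases, so
by the Vandermonde determinant every collected coefficient is zero. Let $\rho$
be the largest or the smallest of the $|z_j|$. Then $z_i\bar z_j=\rho^2$ holds
exactly when $i=j$ and $|z_j|=\rho$. If $\rho\ne1$, the coefficient of
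$(\rho^2)^k$ is thus $\sum_{|z_j|=\rho}|c_j|^2>0$, a contradiction.
\hfill$\Box$

\medskip
We return to $x$ and $y$, and may assume that $d=|x-y|>0$. Take a non-zero
$P\in\Q[X]$ with $P(d)=0$. Choose rationals $p$ and $q>0$ such that the interval
$[p-2q,\,p+2q]$ has $d$ in its interior and contains no other root of $P$. Then
\[
d=p+q(\zeta+\zeta^{-1})
\]
for some non-real $\zeta$ with $|\zeta|=1$. This $\zeta$ is a root of the
non-zero rational polynomial $Z^{\deg P}P(p+q(Z+Z^{-1}))$. Let
$\sum_{i=0}^s r_iZ^i$ be its minimal polynomial over $\Q$; here $s\ge2$. The
roots $z_1,\ldots,z_s$ of the minimal polynomial are distinct and non-zero, and
each $p+q(z_j+z_j^{-1})$ is a root of $P$. If $|z_j|=1$, this root lies in our
interval and so equals $d$. Therefore
\begin{equation}
q+pz_j+qz_j^2=dz_j\qquad\mbox{whenever }|z_j|=1.
\end{equation}

Identify a plane through $x$ and $y$ isometrically with $\C$, in such a way that
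$x=0$ and $y=d\zeta=q+p\zeta+q\zeta^2$. Put $u_k=f(\zeta^k)-f(x)\in\R^n$. The
following finitely many equations are forced, (5) because $|\zeta^k|=1$, and (6)
and (7) by Lemma 1:
\begin{gather}
|u_k|=1\qquad(0\le k\le s^2),\\
r_0u_k+r_1u_{k+1}+\cdots+r_su_{k+s}=0\qquad(0\le k\le s^2-s),\\
f(y)-f(x)=qu_0+pu_1+qu_2.
\end{gather}
Let $f$ satisfy them. By the Vandermonde determinant there are $c_j\in\C^n$ with
$u_k=\sum_jc_jz_j^k$ for $0\le k<s$. Both sides obey the recurrence (6), so the
formula holds for $0\le k\le s^2$. By (5) and Lemma 2, only terms with $|z_j|=1$
occur in it. Now (7) and (4) give
\[
f(y)-f(x)=\sum_jc_j(q+pz_j+qz_j^2)=d\sum_jc_jz_j=d\,u_1 .
\]
Hence $|f(x)-f(y)|=d$, and Theorem 1 is proved. \hfill$\Box$

\head{Remark 1.}
For $d=\sqrt[3]{2}$ one can take $P=X^3-2$, $p=0$ and $q=1$. The recurrence (6)
then comes from $Z^6+3Z^4-2Z^3+3Z^2+1$, and the argument uses the unit vectors
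$1,\zeta,\ldots,\zeta^{36}$.

\head{Remark 2.}
The dimension of the target was used only to reach (2), and (2) is immediate if
$f$ preserves the distances $1$ and $2$. So the proof also gives a finite set
$S$, lying in a plane through $x$ and $y$, such that every map from $S$ to any
real inner product space which preserves the distances $1$ and $2$ preserves the
algebraic distance $|x-y|$. For maps defined on the whole space, compare the
theorem of Benz and Berens [2].

\head{Remark 3.}
The hypothesis of Theorem 1 cannot be weakened, since no transcendental distance
is forced; see Remark 2 of [10].

\bigskip
When $E$ is the field of numbers constructible with ruler and compass, all
distances in $E^n$ are algebraic, and the next statement becomes Theorem 2 of
[10]. There it requires a separate series of constructions.

\head{Theorem 2.}
{\it Let $E$ be a subfield of $\R$ that contains the square roots of its
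positive elements. If the points $x,y$ of Theorem 1 lie in $E^n$, then $S$ can
be taken inside $E^n$.}

\medskip\noindent{\it Proof.}
Repeat the proof of Theorem 1, taking all points of the domain, and all sets
$S$, in $E^n$. We only have to check that the auxiliary points can be found
there. The lengths $\lambda$, $\lambda^2$, $2/n$ and $d$ belong to $E$. By the
Gram--Schmidt process, the direction of any non-zero vector of $E^n$ begins an
orthonormal basis contained in $E^n$.

In such a basis, the vertices of a regular simplex and the apex of an isosceles
triangle, with side lengths in $E$, have coordinates obtained by field
operations and square roots. This provides the points $w_i$ and $b'$. It also
provides the unit steps in Lemma 1: for a large integer $N$, a non-zero vector
$v/N$ is the base of an isosceles triangle with unit legs.

Next, $\operatorname{Re}\zeta=(d-p)/(2q)$ lies in $E$, and hence so does
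$\operatorname{Im}\zeta$. With $e_1=(y-x)/d$ and a unit vector $e_2\in E^n$
orthogonal to it, we may realize $\zeta^k$ as the point
\[
x+\operatorname{Re}(\zeta^{k-1})\,e_1+\operatorname{Im}(\zeta^{k-1})\,e_2\in E^n .
\]
Every other point used is a rational linear combination of points and vectors
already chosen. \hfill$\Box$

\bigskip
\centerline{\bf References}
\begin{enumerate}
\item F. S. Beckman and D. A. Quarles Jr., On isometries of Euclidean spaces,
{\it Proc. Amer. Math. Soc.} 4 (1953), 810--815.
\item W. Benz and H. Berens, A contribution to a theorem of Ulam and Mazur,
{\it Aequationes Math.} 34 (1987), 61--63.
\item U. Everling, Solution of the isometry problem stated by K. Ciesielski,
{\it Math. Intelligencer} 10 (1988), No.~4, 47.
\item M. Kapovich and J. J. Millson, Universality theorems for configuration
spaces of planar linkages, {\it Topology} 41 (2002), 1051--1107.
\item A. B. Kempe, On a general method of describing plane curves of the $n$th
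degree by linkwork, {\it Proc. London Math. Soc.} 7 (1876), 213--216.
\item H. Maehara, Distances in a rigid unit-distance graph in the plane,
{\it Discrete Appl. Math.} 31 (1991), 193--200.
\item H. Maehara, Extending a flexible unit-bar framework to a rigid one,
{\it Discrete Math.} 108 (1992), 167--174.
\item D. Radchenko, Unit distance graphs and algebraic integers,
{\it Discrete Comput. Geom.} 66 (2021), 269--272.
\item R. M. Robinson, Binary relations as primitive notions in elementary
geometry, in: {\it The Axiomatic Method} (L. Henkin, P. Suppes and A. Tarski,
eds.), North-Holland, Amsterdam, 1959, 68--85.
\item A. Tyszka, Discrete versions of the Beckman-Quarles theorem,
{\it Aequationes Math.} 59 (2000), 124--133; arXiv:math/9904047.
\item A. Tyszka, Discrete versions of the Beckman-Quarles theorem from the
definability results of Raphael M. Robinson, arXiv:math/0102023 (2001).
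\item A. Tyszka, The Beckman-Quarles theorem for mappings from $\R^2$ to
$\mathbb F^2$, where $\mathbb F$ is a subfield of a commutative field extending
$\R$, arXiv:math/0307055 (2003).
\end{enumerate}
\end{document}
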